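\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\outp}{\mathrm{out}}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{op}{Problem}

\title{Counting the tilings of hyperbolic space by one tile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gr\"unbaum and Shephard asked whether, for every $k$, some tile has exactly $k$
tilings, and whether some tile has exactly $\aleph_0$ tilings. We answer both
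questions in every hyperbolic space. In the hyperbolic plane, each finite number
is attained by a convex polygon, whereas no topological disc has exactly
$\aleph_0$ tilings. In each higher dimension, all finite numbers and $\aleph_0$
are attained by polyhedral balls. The two questions remain open in the Euclidean
plane.
\end{abstract}

\maketitle

\section*{Introduction}

A tile is \emph{$k$-morphic} if its congruent copies tile the ambient space in
exactly $k$ non-congruent ways, and \emph{$\sigma$-morphic} if they do so in
exactly $\aleph_0$ ways. Gr\"unbaum and Shephard asked whether $k$-morphic tiles
exist for all $k$, and whether a $\sigma$-morphic tile exists \cite{GS77,GS87}.
Their setting was the Euclidean plane, where the largest known value of $k$ is
$11$, due to Myers \cite{Myers}, and no $\sigma$-morphic disc has been found;
see \cite{Dz} for a recent account. Positive answers are known under weaker
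rules. Harborth \cite{Har} and Schmitt \cite{Sch} used pairs of tiles, and
D\v{z}uklevski \cite{Dz} obtained $\aleph_0$ tilings from several convex
polygons. Ba\v{s}i\'c, D\v{z}uklevski and Slivkov\'a \cite{BDS} used one tile
with matching rules, or one solid in Euclidean space of dimension at least $3$.

Having few tilings is a strong constraint. Dolbilin \cite{Dol} proved that a
countable family of tilings given by local rules contains a periodic one.
Ballier, Durand and Jeandel \cite{BDJ,BJ} analysed such families on $\Z^2$
through their isolated points, and observed that a defect which can be inserted
independently at infinitely many places makes the family uncountable. In
hyperbolic space there are tiles with uncountably many tilings, none of them
crystallographic \cite{DF}, but we know of no earlier answer to either question
of Gr\"unbaum and Shephard. Our aim is to answer both, in every dimension.

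\begin{main}
The numbers of non-congruent tilings of $\HH^n$ by a single closed topological
ball are exactly
\begin{enumerate}
\item $0,1,2,\dots$ and $\cont$, if $n=2$;
\item $0,1,2,\dots$, $\aleph_0$ and $\cont$, if $n\geq3$.
\end{enumerate}
Every non-zero value is attained by a convex polygon in case (1), and by a
polyhedral ball in case (2).
\end{main}

Three arguments are involved.
\begin{itemize}
\item In the plane, countability forces the border of a defect to be periodic.
A periodic border confines the defect to a half-plane, and a half-plane has
infinitely many disjoint copies. This excludes $\aleph_0$, even for finite sets
of tiles and with no regularity of their boundaries (Theorem~\ref{thm:plane}).
\item The angles of a convex polygon can be chosen so that the corners which fit
around a point form a prescribed code. This gives exactly $k$ tilings
(Theorem~\ref{thm:convex}).
\item From dimension $3$ on, some lattices map onto $\Z$ with finitely generated
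kernel. This lets one ball simulate the bi-infinite paths of any finite directed
graph (Theorem~\ref{thm:graph}).
\end{itemize}

\section{Basic definitions and properties}

\subsection{Notations}

A \emph{tile} is a subset of $\HH^n$ homeomorphic to the closed $n$-ball. It is
\emph{polyhedral} if it is a finite union of geodesic simplices. A
\emph{protoset} $\cP$ is a finite set of pairwise non-congruent tiles. A family
of sets \emph{tiles} a region if its members have disjoint interiors and their
union is that region. A \emph{tiling by $\cP$} is a set of congruent copies of
members of $\cP$ that tiles $\HH^n$; mirror images are allowed. Tilings are
locally finite, by a volume count. We write $\kappa(\cP)$ for the number of
tilings up to isometry, and $\kappa(P)$ for a single tile. A tiling is
\emph{crystallographic} if its symmetry group is cocompact.

\subsection{Vertices and edges}\label{sec:edges}

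Consider a tiling of $\HH^2$. A \emph{vertex} is a point that lies in at least
three tiles. Three tiles have at most two common points, since $K_{3,3}$ is not
planar, so the set of vertices is locally finite. An \emph{edge} of a tile $t$
is a component of $\partial t$ minus the vertices. The other tiles cover an edge
by finitely many disjoint closed subsets, so the edge lies in exactly one other
tile $t'$, and it is also an edge of $t'$. A tile has at least two vertices, for
otherwise $\partial t=\partial t'$. Thus every edge is an open arc with two
distinct ends. Any two tiles are joined by a sequence of tiles in which
consecutive ones share an edge.

In particular, a round disc does not tile. Any other disc has a finite symmetry
group, because this group is a closed subgroup of $O(2)$ that does not contain
$SO(2)$.

\subsection{Topology}

The copies of the members of $\cP$ form a finite union of homogeneous spaces of
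$\mathrm{Isom}(\HH^n)$, and tilings are closed subsets of this union. With the
Chabauty topology, the tilings form a compact metrizable space. Concretely,
$\cT_r\to\cT$ means that for every $t\in\cT$ there are isometries
$g_{r,t}\to\id$ with $g_{r,t}t\in\cT_r$ for large $r$. For large $r$, every tile
of $\cT_r$ that meets a given compact set is then of the form $g_{r,t}t$, where
$t$ meets that set.

\begin{prop}\label{prop:silver}
Either $\kappa(\cP)\leq\aleph_0$ or $\kappa(\cP)=\cont$.
\end{prop}

\begin{proof}
The isometry group is $\sigma$-compact, so congruence is a Borel equivalence
relation on the space of tilings. By Silver's theorem \cite{Sil}, a Borel
equivalence relation on a Polish space has countably many or $\cont$ classes.
\end{proof}

\section{Structural properties}\label{sec:struct}

In this section and the next, $\cP$ is a protoset of $\HH^2$ that contains no
round disc. For a copy $t$ of a member of $\cP$, let $\Omega_t$ be the compact
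set of tilings that contain $t$. Since tiles have finite symmetry groups, each
congruence class meets $\Omega_t$ in a countable set. So $\Omega_t$ is countable
when $\kappa(\cP)\leq\aleph_0$.

By a \emph{track} we mean a circle, horocycle, hypercycle or geodesic, that is,
a non-trivial orbit of a one-parameter group of isometries. Two tracks that
share an arc are equal. The isometries close to $\id$ that preserve a track
belong to its one-parameter group; we call them \emph{slides}.

\begin{lemma}\label{lem:fault}
If some track misses the interiors of all tiles of a tiling, then
$\kappa(\cP)=\cont$.
\end{lemma}

\begin{proof}
Every tile lies on one side of the track. Apply a slide to the tiles of one
side. Distinct small slides give distinct tilings, because tiles have finite
symmetry groups. All these tilings contain a fixed tile $t$ from the other side,
so $\Omega_t$ is uncountable.
\end{proof}

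We do not assume that tiles can meet in only finitely many ways. The next
statement replaces this assumption. It is modelled on Kenyon's rigidity theorem
for the Euclidean plane \cite{Ken}.

\begin{prop}\label{prop:rigid}
Suppose that $\kappa(\cP)\leq\aleph_0$ and that $\cT_r\to\cT$ in $\Omega_{t_0}$.
Then each tile of $\cT$ belongs to $\cT_r$ for all large $r$.
\end{prop}

\begin{proof}
Otherwise we may assume that some tile of $\cT$ belongs to no $\cT_r$. Write
$g_t$ for $g_{r,t}$, and take $g_{t_0}=\id$. After a diagonal extraction, each
edge of $\cT$, say between $s$ and $t$, satisfies either $g_s=g_t$ for all large
$r$, or $g_s\neq g_t$ for all large $r$. In the second case we say that the edge
\emph{slips}. Since the tiles are connected through edges, some edge slips.

\emph{A slipping edge $e$ lies on a track $C_e$, and $g_sC_e=g_tC_e$ for large
$r$.}
Write $h_r=g_s^{-1}g_t=\exp(\varepsilon_r\xi_r)$, with $\xi_r$ of norm $1$ and
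$0<\varepsilon_r\to0$. Let $\xi$ be a limit point of $(\xi_r)$. Take $p\in e$
and a closed disc $B$ centred at $p$ that meets no edge other than $e$. For
large $r$, only the tiles $g_ss$ and $g_tt$ of $\cT_r$ meet $B$, so their
boundaries agree in the interior of $B$. Hence $h_r^{\pm1}$ maps $e\cap B'$ into
$e$, where $B'$ is a smaller concentric disc. Iterating and passing to the limit
gives $\exp(\tau\xi)p\in e$ for all small $|\tau|$.

The vector field $\xi$ has at most one zero. Near any other point of the arc
$e$, this arc coincides with an orbit of $\xi$. Orbits keep a constant distance
from a zero, so $e$ contains no zero and lies on a single orbit $C_e$. For large
$r$, the map $h_r$ sends a subarc of $e$ into $e$. It is therefore a non-trivial
slide along $C_e$.

\emph{At each end $v$ of a slipping edge $e$, another slipping edge continues
along $C_e$.}
The closed arcs $g_s\bar e$ and $g_t\bar e$ differ by a small non-trivial slide.
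So, along a subsequence and up to exchanging $s$ and $t$, there are open arcs
$\beta_r\subset g_se$ that miss $g_t\bar e$ and converge to $v$. The arc
$\beta_r$ is covered by the boundaries of other tiles of $\cT_r$. Hence a subarc
of it lies in $g_ue'$, where $u\neq s$ is a tile of $\cT$ and $e'$ is an edge of
$u$ that ends at $v$. We may assume that $u$ and $e'$ do not depend on $r$. We
have $e'\neq e$, since $\beta_r$ misses $g_t\bar e$.

Let $u'$ be the other tile along $e'$. If $e'$ did not slip, only the tiles
$g_uu$ and $g_{u'}u'$ would meet $g_ue'$. Then $u'=s$, and $g_se'$ would meet
$g_se$, which is impossible. So $e'$ slips. The tracks $g_uC_{e'}$ and $g_sC_e$
share an arc and thus coincide. In the limit, $C_{e'}=C_e$.

It follows that the closures of the slipping edges contained in $C_e$ cover an
open and closed subset of $C_e$, hence all of it. This contradicts
Lemma~\ref{lem:fault}.
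\end{proof}

When $\kappa(\cP)\leq\aleph_0$, convergence in $\Omega_t$ therefore means exact
agreement on larger and larger discs. The presence of a given tile is a clopen
condition, and $\Omega=\bigsqcup_{P\in\cP}\Omega_P$ is a countable compact
space. Call a subset of $\Omega$ \emph{saturated} if it is closed under
congruence. The closure of a saturated set is saturated. The following lemma
goes back to \cite{Dol,BDJ}.

\begin{lemma}\label{lem:minimal}
If $\kappa(\cP)\leq\aleph_0$, every non-empty closed saturated set
$X\subset\Omega$ contains a crystallographic tiling.
\end{lemma}

\begin{proof}
We may assume that $X$ is minimal. Being countable and compact, it has an
isolated point $\cA\in\Omega_P$. So there is a finite patch $\Pi\ni P$ such that
$\cA$ is the only tiling in $X\cap\Omega_P$ that contains $\Pi$. By minimality,
every member of $X$ contains a copy of $\Pi$. By compactness, such a copy occurs
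within a bounded distance of every tile of $\cA$. If $g\Pi\subset\cA$, then
$g^{-1}\cA$ contains $\Pi$ and so equals $\cA$. Thus the symmetry group of $\cA$
is cocompact.
\end{proof}

\section{Countable families of tilings in the plane}

\begin{theorem}\label{thm:plane}
Let $\cP$ be a protoset of $\HH^2$ that contains no round disc. Then either
$\kappa(\cP)=\cont$, or $\kappa(\cP)$ is finite and every tiling by $\cP$ is
crystallographic. In particular, $\HH^2$ has no $\sigma$-morphic tile.
\end{theorem}

The Euclidean analogue for protosets is false \cite{Sch}. For the proof, assume
that $\kappa(\cP)\leq\aleph_0$ and fix a crystallographic tiling $\cA$. Its
symmetry group is discrete. By Selberg's lemma it has a torsion-free,
orientation-preserving subgroup $\Gamma$ of finite index. This subgroup acts
freely on the tiles of $\cA$, and all its non-trivial elements are hyperbolic.

Let $\cT\neq\cA$ be another tiling. A \emph{defect} of $\cT$ is a connected
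component of the complement of the union of the tiles in $\cA\cap\cT$. If $W$ is
a defect, then $\overline W$ is tiled by the tiles of $\cA$ whose interiors lie
in $W$, and also by the tiles of $\cT$ whose interiors lie in $W$. These two
families have no common member. The next lemma is a hyperbolic form of the
insertion argument of \cite{BDJ,BJ}.

\begin{lemma}\label{lem:halfplane}
Every defect meets every half-plane.
\end{lemma}

\begin{proof}
Otherwise $\overline W$ lies in a closed half-plane $H$. As $\Gamma$ is
cocompact, it contains an element $\gamma$ whose two fixed points lie outside
the ideal boundary of $H$. After replacing $\gamma$ by a power, the half-planes
$\gamma^iH$ are pairwise disjoint. Given $I\subset\{1,2,\dots\}$, start from
$\cA$ and, for each $i\in I$, retile $\gamma^i\overline W$ with the tiles of
$\gamma^i\cT$. Distinct sets $I$ give distinct tilings, all of which contain the
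tiles of $\cA$ in $\overline W$. So some $\Omega_t$ is uncountable, a
contradiction.
\end{proof}

\begin{prop}\label{prop:isolated}
For every $t\in\cA$, the tiling $\cA$ is isolated in $\Omega_t$.
\end{prop}

\begin{proof}
Call a tile of $\cA\cap\cT$ a \emph{border tile} of $\cT$ if it meets a tile of
$\cA\setminus\cT$. A \emph{chain} is a sequence of distinct border tiles in
which consecutive tiles meet. Suppose that there are tilings $\cT_r\neq\cA$ that
contain all tiles of $\cA$ meeting the disc $B(o,r)$.

\emph{Long chains exist.} Let $W$ be a defect of $\cT_r$. It is unbounded by
Lemma~\ref{lem:halfplane}. Let $V$ be the component of $\HH^2\setminus W$ that
contains $o$. Both $V$ and its complement are connected, so $\partial V$ is
connected, by unicoherence of the plane. Also $\partial V\subset\partial W$, so
$\partial V$ is covered by border tiles.

The set $\partial V$ misses the open disc $B(o,r)$. If its diameter were less
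than $r$, it would lie in a closed disc that misses $o$. The complement of that
disc is connected and meets both $V$ and $W$, which is absurd. Hence $\cT_r$ has
a chain whose length tends to infinity with $r$.

\emph{Some chain closes up under a symmetry.} Let $R$ be a finite set of
representatives for the $\Gamma$-orbits of tiles of $\cA$. Let $Z$ be the set of
pairs $(\cT,(t_i)_{i\in\Z})$ in which $(t_i)$ is a bi-infinite chain of $\cT$
and $t_0\in R$. Being a border tile is a clopen condition, and each $t_i$ has
finitely many possible values, so $Z$ is compact. It is non-empty: translate the
middle tiles of the long chains into $R$ and take a limit. The formula
\[
(\cT,(t_i))\longmapsto(\gamma^{-1}\cT,(\gamma^{-1}t_{i+1})),\qquad
\text{where }\gamma\in\Gamma\text{ and }\gamma^{-1}t_1\in R,
\]
defines a homeomorphism of $Z$. Let $Z_0$ be a minimal subsystem. Its image
under $(\cT,(t_i))\mapsto(\cT,t_0)$ is countable and compact, so it has an
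isolated point. The preimage of this point is open in $Z_0$. A pair
$(\cT,(t_i))$ in the preimage returns to it at some time $j>0$, by minimality.
This gives $\gamma\in\Gamma$ with $\gamma\cT=\cT$ and $\gamma t_0=t_j\neq t_0$.

\emph{Conclusion.} The translates of $t_0,\dots,t_j$ by the powers of $\gamma$
all belong to $\cA\cap\cT$. Their union contains a $\gamma$-invariant
bi-infinite path, which stays within some distance $\rho$ of the axis of
$\gamma$. Choose a half-plane on each side of the axis, at distance more than
$\rho$ from it. The path separates these two half-planes. Since $\cT$ has a
border tile, it has a defect. This defect is connected and misses the path, so
it misses one of the half-planes. This contradicts Lemma~\ref{lem:halfplane}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
By Proposition~\ref{prop:silver} we may assume that $\kappa(\cP)\leq\aleph_0$.
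Let $\cT\in\Omega$. By Lemma~\ref{lem:minimal}, the closure of its congruence
class contains a crystallographic tiling $\cA$. By
Proposition~\ref{prop:isolated}, $\cA$ is isolated, so $\cT$ is congruent to
$\cA$. Thus all points of the compact space $\Omega$ are crystallographic and
isolated, and $\Omega$ is finite.
\end{proof}

\section{Convex polygons with a prescribed number of tilings}

\begin{theorem}\label{thm:convex}
For every $k\geq1$ there is a convex polygon in $\HH^2$, with $8(k+1)^2$ sides,
that has exactly $k$ tilings up to isometry.
\end{theorem}

Forcing vertex figures by generic angles is a familiar device; see for instance
\cite{Dz}. Here the permitted figures form a code, which we describe first.

Let $m=2k+2$ and $J=\{0,\dots,k-1\}$. For $x\in\Z/m$ and $j\in J$, define the
\emph{codeword}
\[
w_{x,j}(i)=(-1)^i(x+ji)\in\Z/m,\qquad 0\leq i<m.
\]
We identify a word with the indicator function of its graph in
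$\{0,\dots,m-1\}\times\Z/m$. Let $L$ be the real span of the codewords.

\begin{lemma}\label{lem:code}
If $\mu\in L$ has non-negative integer values and total mass between $1$ and
$m$, then $\mu$ is a codeword.
\end{lemma}

\begin{proof}
For $\mu\in L$, the sum $\sum_a\mu(i,a)$ does not depend on $i$. Here it must be
$1$, so $\mu$ is a word $w$. Let $\zeta$ be a primitive $m$-th root of unity.
Writing $\mu$ as a combination of codewords and computing
$\sum_a\mu(i,a)\zeta^{(-1)^ia}$, we find constants $c_j$ such that
\[
\zeta^{(-1)^iw(i)}=\sum_{j\in J}c_j\zeta^{ji}\qquad\text{for all }i.
\]
The squared modulus of the right side is constant. Let $j$ and $j'$ be the
largest and smallest indices with non-zero coefficient. The integers between
$-k$ and $k$ are distinct modulo $m$, so the character $i\mapsto\zeta^{(j-j')i}$
occurs in the squared modulus with coefficient $c_j\overline{c_{j'}}\neq0$.
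Hence $j=j'$ and $w=w_{w(0),j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
\emph{The angles.} Choose $\eta\in L^\perp$ with $\langle\eta,\mu\rangle\neq0$
for each of the finitely many non-negative integer functions $\mu\notin L$ of
mass at most $m$. We may scale $\eta$ to be as small as we wish. Put
$\theta(i,a)=2\pi/m+\eta(i,a)$. For small $\eta$, a sum of these angles that
equals $2\pi$ has $m$ terms, and a sum that equals $\pi$ has $m/2$ terms. In
both cases the multiplicities $\mu$ satisfy $\langle\eta,\mu\rangle=0$, so
$\mu\in L$. By Lemma~\ref{lem:code}:
\begin{itemize}
\item[$(*)$] no sum of the angles equals $\pi$, and a sum equals $2\pi$ exactly
when its terms are the angles $\theta(i,w(i))$, $0\leq i<m$, for a codeword $w$.
\end{itemize}

\emph{The polygon.} Let $\ell$ be the side length of the regular $2m^2$-gon with
angles $2\pi/m$. Choose distinct numbers $\ell_0,\dots,\ell_{m-1}$ close to
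$\ell$. Consider a left-turning path with $m^2$ sides, labelled in order
\[
e(0,0),\dots,e(m-1,0),\ e(0,1),\dots,e(m-1,1),\ \dots,\ e(m-1,m-1).
\]
The side $e(i,a)$ has length $\lambda\ell_i$ and ends at a corner $v(i,a)$ of
angle $\theta(i,a)$. We say that this side and this corner have \emph{class}
$i$. Let $\rho_\lambda$ be the direct isometry that sends the initial point and
direction of the path to those obtained after the last turn.

If $\eta=0$ and all $\ell_i=\ell$, then $\rho_\lambda$ is a rotation through
$m^2\alpha$, where $\cos(\alpha/2)=\cosh(\lambda\ell/2)\sin(\pi/m)$. This angle
crosses $\pi$ strictly monotonically at $\lambda=1$. By the intermediate value
theorem, for small perturbations there is a $\lambda$ close to $1$ for which
$\rho_\lambda$ is a half-turn. The path and its image under $\rho_\lambda$ then
bound a polygon $P$ that is close to the regular one, hence convex. We give the
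second half of $\partial P$ the same labels as the first.

For $j\in J$, put $s_0(j)=j+1$, and $s_i(j)=(-1)^ij$ for $1\leq i<m$. The side
that starts at $v(i-1,a)$ is $e(i,a)$ when $i\geq1$, and the side that starts at
$v(m-1,a)$ is $e(0,a+1)$. For $w=w_{x,j}$ we have, modulo $m$,
\begin{equation}\label{eq:sums}
w(i-1)+w(i)=s_i(j)\quad(1\leq i<m),\qquad (w(m-1)+1)+w(0)=s_0(j).
\end{equation}

\emph{There are at most $k$ tilings.} Take a tiling by $P$, and label each tile
through some congruence with $P$. By $(*)$, no corner lies in the interior of a
side. So the tiling is side-to-side, and adjacent sides have the same class,
because they have the same length. By $(*)$ again, the corners at a vertex form
a codeword $w_{x,j}$; in particular there is one of each class.

An edge of class $i$ at this vertex must then separate the corners of classes
$i-1$ and $i$ (modulo $m$). It starts at the vertex for one tile and ends there
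for the other, so the two tiles have the same handedness. By \eqref{eq:sums},
its two labels $e(i,a)$ and $e(i,b)$ satisfy
\begin{equation}\label{eq:pair}
a+b=s_i(j).
\end{equation}
Since $s_i$ is injective, the two ends of an edge carry the same $j$. Hence $j$
is the same at all vertices. The half-turn of $P$ preserves the labels, so
\eqref{eq:pair} determines each labelled neighbour of a labelled tile. Two
tilings with the same $j$ are therefore congruent.

The value of $j$ does not depend on the labelling. Indeed, relabelling two
adjacent tiles leaves distant edges unchanged, and so does not change $j$. Thus
$j$ is an invariant of congruence.

\emph{Every $j\in J$ occurs.} Let $Q$ be the half of $P$ bounded by the original
path and a diameter. Pair the two radii by the half-turn. Pair $e(i,a)$ with
$e(i,s_i(j)-a)$ by a direct isometry that reverses the boundary direction; a
side paired with itself is split at its midpoint. The centre and these midpoints
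are vertex cycles of angle $\pi$. By \eqref{eq:sums}, the other cycles are the
codewords $w_{x,j}$, and they have angle $2\pi$. Poincar\'e's polygon theorem
gives a discrete group with fundamental domain $Q$. This group contains the
half-turn of $P$, so the images of $P$ form a tiling. Its invariant is $j$.
\end{proof}

The reflection tiling by a right-angled pentagon has geodesics that miss all
interiors. By Lemma~\ref{lem:fault}, this pentagon has $\cont$ tilings. Together
with Theorems~\ref{thm:plane} and~\ref{thm:convex}, this proves part (1) of the
Main Theorem.

\section{Polyhedral balls in higher dimensions}

\begin{theorem}\label{thm:graph}
Let $n\geq3$ and let $G$ be a finite directed graph, with loops and multiple
edges allowed. There is a polyhedral ball in $\HH^n$ whose tilings, up to
isometry, are in bijection with the bi-infinite paths of $G$, up to shift.
\end{theorem}

\begin{cor}
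For $n\geq3$, each of the values $0,1,2,\dots$, $\aleph_0$ and $\cont$ is the
number of tilings of $\HH^n$ by some polyhedral ball.
\end{cor}

\begin{proof}
For the value $k$, take $k$ disjoint loops. For $\cont$, take two loops at one
vertex. For $\aleph_0$, take a directed path on three vertices and add a loop at
each vertex, in the spirit of the three kinds of rows in \cite{Dz}.
\end{proof}

With Proposition~\ref{prop:silver}, this gives part (2) of the Main Theorem.

To prove Theorem~\ref{thm:graph}, we encode $G$ by three tiling equations in a
group, and then give each equation its own region of space. Merging a system of
tiling equations into one tile is a method of Greenfeld and Tao \cite{GT}.
Greenfeld and Kolountzakis \cite{GK} showed how to make Euclidean translational
tiles connected by using extra dimensions. We need a ball, with no change in the
number of tilings.

\subsection{Three tiling equations}

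We say that a subset $\Sigma$ of a group \emph{tiles with} a finite subset $E$
if each element of the group is uniquely of the form $\sigma e$, with
$\sigma\in\Sigma$ and $e\in E$.

\begin{lemma}\label{lem:equations}
There are an alternating group $F$ of degree at least $18$, and sets
$E_j\subset\{0,-j\}\times F$ of size $|F|$ for $j=0,1,2$, with
$E_0=\{0\}\times F$, such that the following holds. The sets
$\Sigma\subset\Z\times F$ that tile with each $E_j$, up to left translation, are
in bijection with the bi-infinite paths of $G$, up to shift.
\end{lemma}

\begin{proof}
Take an odd $q\geq3$ large enough to name the vertices of $G$ by elements of
$\Z/q$ and its edges by non-zero elements of $\Z/q$. Let $F$ be the alternating
group on the $2q^2$ symbols $\inp(v,\alpha)$ and $\outp(v,\beta)$, where
$v,\alpha,\beta\in\Z/q$. Let $u=(v,\alpha,\beta)\in U=(\Z/q)^3$ act by
\[
\inp(v',\alpha')\mapsto\inp(v'+v,\alpha'+\alpha),\qquad
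\outp(v',\beta')\mapsto\outp(v'-v,\beta'-\beta).
\]
The action is faithful and $|U|$ is odd, so $U$ is a subgroup of $F$. Let $h$ be
the permutation that exchanges $\outp(v,e)$ and $\inp(v',e)$ for each edge $e$
from $v$ to $v'$. If $h$ is odd, compose it with the transposition of
$\outp(0,0)$ and $\outp(1,0)$, so that $h\in F$. With $p=\inp(0,0)$ and
$s=\outp(0,0)$, put
\begin{align*}
E_1&=\bigl(\{0\}\times(F\setminus hU)\bigr)\cup\bigl(\{-1\}\times U\bigr),\\
E_2&=\bigl(\{0\}\times\{f:fp\neq hs\}\bigr)\cup
     \bigl(\{-2\}\times\{f:fp=p\}\bigr).
\end{align*}

A set tiles with $E_0$ exactly when it has the form $\{(t,f_t):t\in\Z\}$. It
then tiles with $E_1$ exactly when $f_{t+1}U=f_thU$ for all $t$, that is, when
$f_{t+1}=f_thu_t$ for some $u_t=(v_t,\alpha_t,\beta_t)\in U$. It tiles with
$E_2$ exactly when $f_{t+2}p=f_ths$ for all $t$. This last equation reads
$hu_{t+1}p=u_t^{-1}s$, or
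\[
h\bigl(\inp(v_{t+1},\alpha_{t+1})\bigr)=\outp(v_t,\beta_t).
\]
It says that $\beta_t=\alpha_{t+1}$ is an edge from $v_t$ to $v_{t+1}$. So the
possible sequences $(u_t)$ correspond bijectively to the bi-infinite paths
$(\beta_t)$. Finally, two solutions $\Sigma$ differ by a left translation
exactly when their sequences $(u_t)$ differ by a shift.
\end{proof}

\subsection{The lattice}

\begin{lemma}\label{lem:lattice}
For $n\geq3$, there are a torsion-free cocompact lattice $\Gamma$ of
$\mathrm{Isom}(\HH^n)$ and a surjection
$\Phi=(\varphi,\psi)\colon\Gamma\to\Z\times F$ such that $K=\ker\varphi$ is
finitely generated.
\end{lemma}

\begin{proof}
We use four known results.
\begin{enumerate}
\item Cocompact arithmetic lattices of simplest type, which exist in every
dimension, have finite index subgroups that embed in right-angled Artin groups
\cite{BHW}. Hence they are virtually RFRS \cite{Agol}.
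\item For $n\geq3$, the first $\ell^2$-Betti number of a closed hyperbolic
$n$-manifold is zero \cite{Dod}.
\item An infinite, finitely generated, virtually RFRS group with zero first
$\ell^2$-Betti number has a finite index subgroup that maps onto $\Z$ with
finitely generated kernel \cite{Kie}.
\item Every non-abelian subgroup of a right-angled Artin group maps onto the
free group of rank $2$ \cite{AM}.
\end{enumerate}
The combination of (1)--(3) is well known; see \cite{Fis}. Intersecting finite
index subgroups, we get a lattice $\Gamma$ inside a right-angled Artin group and
a surjection $\varphi\colon\Gamma\to\Z$ with finitely generated kernel $K$.
Since $F$ has two generators, (4) gives a surjection $\psi\colon\Gamma\to F$.
The quotient $F/\psi(K)$ is cyclic and $F$ is perfect, so $\psi(K)=F$. Hence
$\Phi$ is onto.
\end{proof}

\subsection{The tile}

We use the following topological lemma, whose proof is given after that of the
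theorem.

\begin{lemma}\label{lem:ball}
Let $n\geq3$, and let $N$ be an infinite torsion-free discrete group of
isometries that preserves a geodesic triangulation of $\HH^n$. Let $Y$ be a
union of finitely many $N$-orbits of $n$-simplices, with connected interior.
Then there is a polyhedral ball $B$ such that the sets $\nu B$, $\nu\in N$, tile
$Y$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Take $F$, $E_j$ and $\Gamma$ as above. Put $N=\ker\Phi$ and
$M=\Gamma\backslash\HH^n$.

\emph{Layers and chambers.} Since $n\geq3$, we can embed in $M$ a polygonal
bouquet of circles. We take circles that represent generators of $K$, and two
more on which $\varphi$ has the values $1$ and $2$. A regular neighbourhood of
the bouquet is a ball with one handle for each circle. Cut each of the last two
handles into three consecutive balls, and call the middle ones $D_1$ and $D_2$.
The rest of the neighbourhood is a connected set $H$ whose fundamental group has
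image $K$. Triangulate $M$ geodesically so that $H$, $D_1$ and $D_2$ are
subcomplexes.

Lift $H$ homeomorphically to the cyclic cover $K\backslash\HH^n$. Then lift the
remaining $n$-simplices outside $D_1\cup D_2$ one at a time, each across a facet
shared with a simplex already lifted. Let $Y_0$ be the preimage in $\HH^n$ of
the union of these lifts. By construction:
\begin{enumerate}
\item[(a)] $Y_0$ is $K$-invariant and has connected interior;
\item[(b)] the translates of $Y_0$, indexed by $\Gamma/K=\Z$, together with the
lifts of $D_1$ and $D_2$, tile $\HH^n$;
\item[(c)] for $j=1,2$, there is a lift $\tilde D_j$ of $D_j$ such that $Y_0$
shares a facet with $\gamma\tilde D_j$ whenever $\varphi(\gamma)\in\{0,-j\}$.
\end{enumerate}
We call the translates of $Y_0$ \emph{layers}. Put
\[
Y=Y_0\ \cup\bigcup_{\Phi(\gamma)\in E_1}\gamma\tilde D_1
\ \cup\bigcup_{\Phi(\gamma)\in E_2}\gamma\tilde D_2 .
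\]
This set is $N$-invariant, and it has connected interior by (a) and (c). As $N$
is normal, $\sigma Y$ is well defined for $\sigma\in\Z\times F$. By (b), the
family $(\sigma Y)_{\sigma\in\Sigma}$ tiles $\HH^n$ exactly when $\Sigma$ tiles
with $E_0$, $E_1$ and $E_2$. Let $B$ be the ball given by Lemma~\ref{lem:ball}.
Its volume is $|F|\operatorname{vol}(M)$.

\emph{Keys.} A \emph{needle} is a small thin $n$-simplex, with one facet as its
base and the opposite vertex as its tip. We modify $B$ by needles of two kinds.
Their bases are placed at generic points of flat parts of the boundaries
concerned, in different $\Gamma$-orbits.

First, let $S$ be the set of $\nu\in N\setminus\{1\}$ for which $B\cap\nu B$ has
dimension $n-1$. This set is finite and symmetric. It generates $N$, because $Y$
has connected interior. For each $\nu\in S$, choose a needle
$\Delta_\nu\subset\nu B$ based on $B\cap\nu B$. Add $\Delta_\nu$ to $B$ and
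remove $\nu^{-1}\Delta_\nu$ from $B$. The $N$-translates of the result still
tile $Y$.

Second, let $S'$ be the set of integers $d\neq0$ for which $Y_0$ shares a facet
with $\gamma_dY_0$, where $\varphi(\gamma_d)=d$. This set is finite and
symmetric. It generates $\Z$, because $M\setminus(D_1\cup D_2)$ is connected and
carries $\pi_1(M)$. For each $d\in S'$, choose a needle
$\Delta_d\subset\gamma_dY_0$ based on such a facet. Add to $Y_0$ all
$K$-translates of $\Delta_d$, and remove from it all $K$-translates of
$\gamma_d^{-1}\Delta_d$. Property (b) is preserved. In $B$, add or remove those
of these needles whose bases lie on $\partial B$.

The result is a polyhedral ball $T$, and its $N$-translates tile the modified
set $Y$. The added needles and the dents have \emph{types} in $S\sqcup S'$, and
$T$ has a dent of each type. Make the needles thin while keeping the shapes of
their cross-sections bounded away from degeneracy. The solid angles of $T$ at
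points other than the added tips then stay bounded below. So we can arrange, for
some $\varepsilon>0$, that:
\begin{itemize}
\item the solid angles at the tips lie strictly between $\varepsilon$ and
$2\varepsilon$, and all other solid angles of $T$ exceed $2\varepsilon$;
\item the tangent cones at the tips have no symmetry, and cones of different
types are not congruent.
\end{itemize}
Exactly one added needle has a given type $\nu\in S$, so $T$ has no symmetry.

\emph{The tilings.} Let $\cT$ be a tiling by $T$. After an isometry we may
assume that $T\in\cT$. At the deepest point of a dent of $T$, the other tiles
fill a cone of solid angle less than $2\varepsilon$. So exactly one other tile
contains this point, and it does so with a tip of the same type. The isometry
that carries $T$ to this tile is determined by the added needle that is used,
and it carries that needle onto the dent. For a dent of type $\nu\in S$, the
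isometry is $\nu^{-1}$. For a dent of type $d\in S'$, it belongs to $\Gamma$ and
has $\varphi$-value $-d$.

Let $\Lambda=\{\gamma\in\Gamma:\gamma T\in\cT\}$. Applying the previous
paragraph to each tile $\gamma T$ gives $\Lambda N=\Lambda$ and
$\varphi(\Lambda)=\Z$. These tiles therefore cover all layers. Any further tile
would lie in a single lift of $D_1$ or $D_2$, which is too small. Hence
\[
\cT=\{\gamma T:\Phi(\gamma)\in\Sigma\},\qquad \Sigma=\Phi(\Lambda),
\]
and $\Sigma$ tiles with $E_0$, $E_1$ and $E_2$. Conversely, every such $\Sigma$
gives a tiling. Since $T$ has no symmetry, an isometry between two tilings of
this form belongs to $\Gamma$, and it acts on $\Sigma$ by a left translation.
Lemma~\ref{lem:equations} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
We use standard facts on regular neighbourhoods \cite{RS}. Replace the
triangulation by its barycentric subdivision. Let $X$ be the union of those open
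simplices of dimensions $n-1$ and $n-2$ that lie in the interior of $Y$. Since
$n\geq3$, the part of $X$ inside an original $n$-simplex is connected. Such
parts are joined across shared facets, and the rest of $X$ is attached to them.
So $X$ is connected. It meets every $n$-simplex of $Y$.

As $N$ is infinite, we can choose pairwise disjoint representatives
$C_1,\dots,C_r$ for the orbits of $n$-simplices of $Y$. Take a finite connected
polygonal graph in $X$ that meets every $C_i$. Put its image in $N\backslash X$
in general position. The projection is then injective if $n\geq4$. If $n=3$, it
has only finitely many transverse double points, inside open facets. Discard the
parts of the graph that lie in the $C_i$, and then discard superfluous arcs. We
obtain a forest $\tau$ such that $\tau\cup C_1\cup\dots\cup C_r$ becomes a tree
when each $C_i$ is collapsed to a point. The forest meets the $C_i$ at finitely
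many points. These lie in faces of dimension $n-2$, so they are not double
points.

Take an $N$-invariant subdivision in which $N\tau$ is a subcomplex. Let
$H'\subset Y$ be the second derived neighbourhood of $N\tau$. It consists of one
ball for each vertex and one for each edge of $N\tau$, glued along disjoint
$(n-1)$-discs. At a double point, four such discs lie on the boundary of the
vertex ball, two for each strand. Cut this ball, equivariantly, along a disc
that separates the two pairs, and give one half to each strand. Let $B_0$ be the
union of the balls and half-balls that belong to $\tau$. The $N$-translates of
$B_0$ tile $H'$.

Let $C_i'$ be the closure of $C_i\setminus H'$. It is obtained from $C_i$ by
removing a regular neighbourhood of a subpolyhedron of $\partial C_i$, so it is
a ball. It meets $B_0$ in one $(n-1)$-disc for each point of $\tau\cap C_i$, and
nowhere else. Thus $B=B_0\cup C_1'\cup\dots\cup C_r'$ is made of balls glued
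along disjoint boundary discs in the pattern of a tree. It is a ball, and its
$N$-translates tile $Y$.
\end{proof}

\section*{Conclusions and future work}

Both questions of Gr\"unbaum and Shephard now have answers in hyperbolic
geometry. Every finite number of tilings occurs in every dimension, and
$\aleph_0$ occurs exactly from dimension $3$ on. The difference comes from the
shape of an interface between two crystallographic tilings. In the plane, a
periodic interface follows a geodesic and leaves room to repeat it
independently. In higher dimensions it can follow a fibre, which separates no
two half-spaces.

Our methods do not decide the original Euclidean questions.
Lemma~\ref{lem:halfplane} uses infinitely many disjoint half-planes, and
Theorem~\ref{thm:convex} uses convex tiles with many sides; the Euclidean plane
has neither. Two hyperbolic questions also remain.

\begin{op}
Is there a $\sigma$-morphic convex polyhedron in $\HH^3$?
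\end{op}

\begin{op}
Do $k$-morphic convex polygons in $\HH^2$ exist for all $k$ with a number of
sides independent of $k$?
\end{op}

\end{document}
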